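\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gt}{\tilde{g}}
\newcommand{\Gamt}{\widetilde{\Gamma}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rct}{\widetilde{\Rc}}
\newcommand{\Rmt}{\widetilde{\Rm}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ec}{\mathcal{E}}

\title[A short proof of Kotschwar's uniqueness theorem]{A short proof of Kotschwar's uniqueness theorem for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kotschwar proved that two complete solutions to the Ricci flow with the same initial metric coincide if the Ricci tensor of one and the curvature tensor of the other are bounded by $Kt^{\sigma-1}$, where $\sigma\in(0,1)$. We give a shorter proof, based on a scale-invariant energy density with no parameters to adjust and on one explicit cutoff function. The proof also allows bounds of the form $K/t$, provided the solutions stay uniformly equivalent to a fixed metric and sufficiently close to each other.
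\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a connected smooth manifold of dimension $n$. We consider solutions to the Ricci flow
\begin{equation}\label{eq:rf}
 \partial_t g=-2\Rc(g)
\end{equation}
that are smooth on $M\times[0,T]$, up to and including $t=0$. By the work of Hamilton \cite{Hamilton3D}, DeTurck \cite{DeTurck}, Shi \cite{Shi}, and Chen--Zhu \cite{ChenZhu}, a complete metric of bounded curvature is the initial value of a short-time solution, and this solution is unique among complete solutions of bounded curvature. Kotschwar showed that one of the two competing solutions needs only a bound on its Ricci tensor.

\begin{theorem}[{\cite[Theorem 1]{KotschwarPersistence}}]\label{thm:main}
Let $g(t)$ and $\gt(t)$ be complete solutions to \eqref{eq:rf} on $M\times[0,T]$ with $g(0)=\gt(0)$. If there are $K>0$ and $\sigma\in(0,1)$ such that
\[
 |\Rc(g(t))|_{g(t)}\le Kt^{\sigma-1},\qquad |\Rm(\gt(t))|_{\gt(t)}\le Kt^{\sigma-1}
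\]
on $M\times(0,T]$, then $g(t)=\gt(t)$ for every $t\in[0,T]$.
\end{theorem}

Taking $\gt(t)$ to be Shi's solution, he deduced that a bound on the curvature of a complete initial metric persists for a short time along any solution of bounded Ricci curvature. A local version of this consequence was later obtained by Kotschwar, Munteanu, and Wang \cite{KMW}. The purpose of this note is to simplify the proof of Theorem \ref{thm:main}.

Much of the subsequent work on uniqueness concerns the bound $K/t$. Lee \cite{Lee17} treated it for small $K$ and initial curvature of polynomial growth, Lee and Ma \cite{LeeMa} for solutions uniformly equivalent to the initial metric, and Lee \cite{Lee25} in general. Each of these theorems assumes a bound on the full curvature tensors of both solutions. Recently, Huang and Peng \cite{HuangPeng} have proved short-time uniqueness among all complete solutions when the initial metric has Ricci curvature bounded below and injectivity radius bounded away from zero. Neither kind of hypothesis is made in Theorem \ref{thm:main}.

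\subsection{Methods of proof}
The proofs in \cite{ChenZhu} and \cite{Lee25} fix a gauge by solving the harmonic map heat flow. Kotschwar's energy method \cite{KotschwarEnergy} avoids this auxiliary problem. In \cite{KotschwarPersistence}, he applies it to the difference $h=g-\gt$ and the Bianchi one-form $B$, which is the $g$-dual of DeTurck's vector field $W^k=g^{ij}(\Gamma_{ij}^k-\Gamt_{ij}^k)$. His energy is
\[
 \int_M\left(t^{-(1+\sigma)}|h|^2+at^{-\sigma}|B|^2\right)\theta_r\Phi\,d\mu_{\gt}.
\]
Here $\theta_r$ is a cutoff function and $\Phi$ is a time-dependent Gaussian weight of Karp--Li type, both built from a Greene--Wu smoothing of the distance function. Most of the labor lies in balancing the weight, the constant $a$, and the two powers of $t$. All the interior terms must add up to something nonpositive, while the error from the cutoff must remain integrable at $t=0$.

\subsection{A scale-invariant energy quantity}
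We keep Kotschwar's two unknowns and dispense with the balancing. Our energy is
\begin{equation}\label{eq:energy}
 \Ec_N(t)=\int_M\left(|h|^2+t|W|^2\right)\left(1-\frac{\rho}{N}\right)_+^{2N}d\mu_{\gt},
\end{equation}
where $\rho$ is the distance from a point in a fixed metric. We estimate the lower-order terms crudely by $(C/t)\Ec_N$, and the size of $C$ is irrelevant, since $h$ vanishes locally to infinite order at $t=0$. The error from the cutoff leads to a bound $\Ec_N\le (C/N)^N$, and we let $N\to\infty$. No Gaussian weight or smoothing is needed, and $\sigma$ does not enter the estimates. What the argument proves is therefore the following, from which Theorem \ref{thm:main} follows in a few lines.

\begin{theorem}\label{thm:critical}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $g(t)$ and $\gt(t)$ be complete solutions to \eqref{eq:rf} on $M\times[0,T]$ with $g(0)=\gt(0)$. If, for some $K\ge1$,
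\[
 |\Rc(g)|_{g}+|\Rm(\gt)|_{\gt}\le \frac{K}{t},\qquad
 K^{-1}\gt(T)\le\gt(t)\le K\gt(T),\qquad |g-\gt|_{\gt}\le\epsilon
\]
on $M\times(0,T]$, then $g(t)=\gt(t)$ for every $t\in[0,T]$.
\end{theorem}

Lemmas \ref{lem:ricci} and \ref{lem:w} below are abbreviated forms of the two identities in Sections 2 and 3 of \cite{KotschwarPersistence}, and we prove them in full. Infinite-order vanishing is also used there, and in \cite{LeeMa}. High powers of a cutoff function, combined with Young's inequality, appear in \cite{KMW}, \cite{LeeMa}, and \cite{HeLee}. Proving uniqueness by sending an exponent to infinity is a device familiar from Yudovich \cite{Yudovich}. The simplification here comes from making the exponent equal to the radius of the cutoff, so that a single limit disposes of both the singular coefficient $C/t$ and the growth of the volume. Apart from textbook formulas, we quote only Shi's first derivative estimate and Bishop's volume comparison.

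\section{Preliminaries}
Let $g$ and $\gt$ be metrics on $M$ with Levi-Civita connections $\nabla$ and $D$, and put $h=g-\gt$. Norms, inner products, traces, divergences, the Laplacian $\Delta$, and the measure $d\mu$ are those of $\gt$, while $g^{ij}$ denotes the inverse of $g$. We write $c$ for constants depending only on $n$, and $O(f)$ for a smooth tensor of norm at most $cf$.

We assume throughout that $|h|\le 1/2$. Then the norms defined by $g$ and $\gt$ are comparable, $g^{-1}-\gt^{-1}=O(|h|)$, and the tensors
\begin{equation}\label{eq:aw}
 A_{ij}^k=\Gamma_{ij}^k-\Gamt_{ij}^k=\tfrac12 g^{kl}\left(D_ih_{jl}+D_jh_{il}-D_lh_{ij}\right),
 \qquad W^k=g^{ij}A_{ij}^k
\end{equation}
are both $O(|Dh|)$.

\begin{lemma}\label{lem:ricci}
We have $-2(\Rc-\Rct)=\Delta h+\dv P+Q$, where $(\dv P)_{ij}=D_kP_{kij}$ and
\[
 P=O\left(|W|+|h||Dh|\right),\qquad Q=O\left(|Dh|^2+|\Rmt||h|\right).
\]
\end{lemma}
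\begin{proof}
We use a $\gt$-orthonormal frame and write $\simeq$ for equality up to terms $\dv P+Q$ of the stated size. Note that any term $D_iV_j=D_k(\delta_{ki}V_j)$ is a divergence. Replacing $g^{-1}$ by $\gt^{-1}$ in \eqref{eq:aw} changes $A$ and $W$ by $O(|h||Dh|)$, and commuting two derivatives of $h$ costs $O(|\Rmt||h|)$. Hence
\begin{align*}
 -2(R_{ij}-\Rt_{ij})
 &=-2D_kA_{ij}^k+2D_iA_{jk}^k-2A_{kl}^kA_{ij}^l+2A_{il}^kA_{jk}^l\\
 &\simeq \Delta h_{ij}-D_kD_ih_{jk}-D_kD_jh_{ik}+D_iD_j\tr h\\
 &\simeq \Delta h_{ij}-D_i\left(D_kh_{jk}-\tfrac12D_j\tr h\right)-D_j\left(D_kh_{ik}-\tfrac12D_i\tr h\right)\\
 &\simeq \Delta h_{ij}-D_iW^j-D_jW^i\simeq\Delta h_{ij}.\qedhere
\end{align*}
\end{proof}

\section{Evolution equations}
Now let $g(t)$ and $\gt(t)$ be as in Theorem \ref{thm:critical}, with $\epsilon\le1/2$ still to be chosen. We write $C$ for positive constants depending only on $n$, $K$, and $T$.

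Shi's estimate (\cite{Shi}; see also \cite[\S13]{HamiltonSingularities}) says that a complete solution with $|\Rm|\le\Lambda$ on a time interval of length $\tau$ satisfies $|\nabla\Rm|\le c\Lambda(\tau^{-1}+\Lambda)^{1/2}$ at the final time. Applied to $\gt$ on $[t/2,t]$, it gives
\begin{equation}\label{eq:shi}
 |D\Rmt|\le Ct^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:w}
On $M\times(0,T]$, we have $t|\partial_tW|\le C\left(|Dh|+t^{-1/2}|h|\right)$.
\end{lemma}
\begin{proof}
Under the Ricci flow, $\partial_t\Gamma_{ij}^k=-g^{kl}(\nabla_iR_{jl}+\nabla_jR_{il}-\nabla_lR_{ij})$. The contracted Bianchi identity gives $g^{ij}\partial_t\Gamma_{ij}^k=0$, and likewise $\gt^{ij}\partial_t\Gamt_{ij}^k=0$. Thus
\[
 \partial_tW^k=(\partial_tg^{ij})A_{ij}^k-(g^{ij}-\gt^{ij})\,\partial_t\Gamt_{ij}^k
 =O\left(|\Rc||Dh|+|D\Rmt||h|\right).
\]
Now use $|\Rc|\le C/t$ and \eqref{eq:shi}.
\end{proof}

The two lemmas combine into one inequality for the density $u=|h|^2+t|W|^2$.

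\begin{lemma}\label{lem:energy}
If $\epsilon=\epsilon(n)$ is small enough, then for every compactly supported Lipschitz function $\phi\ge0$ on $M$ and every $t\in(0,T]$,
\[
 \frac{d}{dt}\int_M u\phi^2\,d\mu\le\frac{C}{t}\int_M u\phi^2\,d\mu+C\int_M|h|^2|D\phi|^2\,d\mu.
\]
\end{lemma}
\begin{proof}
The time derivatives of the norms and of $d\mu$ contribute at most $c|\Rct|u\le Cu/t$ to the integrand. By Lemma \ref{lem:ricci}, $\partial_th=\Delta h+\dv P+Q$. The bound on $Q$ and Lemma \ref{lem:w} give
\[
 2\langle Q,h\rangle+|W|^2+2t\langle\partial_tW,W\rangle\le c\epsilon|Dh|^2+C|W||Dh|+\frac{Cu}{t}.
\]
The remaining term we integrate by parts. Since $|P|\le c(|W|+\epsilon|Dh|)\le c|Dh|$,
\begin{align*}
 2\int_M\langle\Delta h+\dv P,h\rangle\phi^2\,d\mu
 &=-2\int_M\langle Dh+P,\ \phi^2Dh+2\phi\,D\phi\otimes h\rangle\,d\mu\\
 &\le\int_M\Big((c\epsilon-2)|Dh|^2\phi^2+c|Dh|\phi\,\big(|W|\phi+|h||D\phi|\big)\Big)d\mu.
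\end{align*}
Choose $\epsilon$ so that the two coefficients $c\epsilon$ have sum at most $1$. Then
\[
 \frac{d}{dt}\int_Mu\phi^2\,d\mu\le\int_M\Big(-|Dh|^2\phi^2+C|Dh|\phi\,\big(|W|\phi+|h||D\phi|\big)+\frac{Cu}{t}\phi^2\Big)d\mu.
\]
Completing the square in $|Dh|\phi$ and using $|W|^2\le u/t$ proves the lemma.
\end{proof}

\section{The energy argument}

\subsection{Proof of Theorem \ref{thm:critical}}
Let $\rho$ be the $\gt(T)$-distance from a fixed point. The metric $\gt(T)$ is complete and its Ricci curvature is bounded below, so by Bishop's theorem the volumes of its balls grow at most exponentially. As $\gt(t)$ is uniformly equivalent to $\gt(T)$, we have
\[
 |D\rho|^2\le K\ \text{ a.e.},\qquad \operatorname{vol}_{\gt(t)}\{\rho\le N\}\le e^{CN}
\]
for all $t\in(0,T]$ and $N\ge1$.

For an integer $N\ge2$, put $\eta=(1-\rho/N)_+$ and $\Ec_N(t)=\int_Mu\eta^{2N}\,d\mu$, as in \eqref{eq:energy}. The function $\phi=\eta^N$ is Lipschitz, has compact support, and satisfies $|D\phi|^2\le K\eta^{2N-2}$ almost everywhere. By Lemma \ref{lem:energy}, there is a constant $C_1>0$, independent of $N$, such that
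\[
 \Ec_N'\le\frac{C_1}{t}\Ec_N+C_1\int_{\{\rho\le N\}}|h|^2\eta^{2N-2}\,d\mu.
\]
According as $\eta^2\ge2C_1t/N$ or not, the first or the second term on the right of
\[
 C_1\eta^{2N-2}\le\frac{N}{2t}\eta^{2N}+C_1\left(\frac{2C_1t}{N}\right)^{N-1}
\]
already bounds the left side. Take $N\ge2C_1+2$, so that $C_1+N/2\le N-1$. Since $|h|^2\le\min\{u,1\}$, we obtain
\[
 \Ec_N'\le\frac{N-1}{t}\Ec_N+C_1\left(\frac{2C_1t}{N}\right)^{N-1}e^{CN},
\]
that is,
\begin{equation}\label{eq:ode}
 \frac{d}{dt}\left(t^{1-N}\Ec_N\right)\le C_1\left(\frac{2C_1}{N}\right)^{N-1}e^{CN}.
\end{equation}

Repeated differentiation of \eqref{eq:rf} expresses each $\partial_t^mg$ in terms of $g$ and its spatial derivatives, and the same expressions hold for $\gt$. Since $g(0)=\gt(0)$, all space and time derivatives of $h$ vanish at $t=0$. By Taylor's theorem, $t^{1-N}u\to0$ uniformly on the compact set $\{\rho\le N\}$ as $t\searrow0$, and so $t^{1-N}\Ec_N\to0$. Integrating \eqref{eq:ode} from $0$ to $t$ therefore gives
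\[
 \Ec_N(t)\le C_1t\left(\frac{2C_1t}{N}\right)^{N-1}e^{CN}.
\]
Fix $t\in(0,T]$ and let $N\to\infty$. The right side tends to zero, while $\eta^{2N}\to e^{-2\rho}$ pointwise. By Fatou's lemma, $\int_Mue^{-2\rho}\,d\mu=0$, and thus $h(t)=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $t_0\in[0,T]$ be the largest time such that $g=\gt$ on $[0,t_0]$, and suppose that $t_0<T$. As $t^{\sigma-1}$ is decreasing, the solutions $g(t_0+t)$ and $\gt(t_0+t)$ satisfy the same hypotheses, so we may assume $t_0=0$. Each solution has Ricci tensor bounded by $cKt^{\sigma-1}$ in its own norm, and integrating \eqref{eq:rf} gives
\[
 e^{-\omega(t)}g(0)\le g(t),\,\gt(t)\le e^{\omega(t)}g(0),\qquad \omega(t)=2cKt^\sigma/\sigma.
\]
In particular, $|g-\gt|_{\gt}\le\sqrt{n}\,(e^{2\omega(t)}-1)$, which is at most $\epsilon$ on some interval $[0,\tau]$ with $0<\tau\le T$. There the metrics $\gt(t)$ are uniformly equivalent, and $Kt^{\sigma-1}\le KT^\sigma/t$. Theorem \ref{thm:critical} now shows that $g=\gt$ on $[0,\tau]$, contrary to the choice of $t_0$.\qed

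\begin{remark}
The same deduction proves Theorem \ref{thm:main} with $Kt^{\sigma-1}$ replaced by any positive, nonincreasing, integrable function $\kappa(t)$ on $(0,T]$. One takes $\omega(t)=2c\int_0^t\kappa$ and uses $t\kappa(t)\le\int_0^t\kappa$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ChenZhu} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. \textbf{74} (2006), 119--154.

\bibitem{DeTurck} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Hamilton3D} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{HamiltonSingularities} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

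\bibitem{HeLee} F. He and M.-C. Lee, \emph{On the uniqueness for the heat equation on complete Riemannian manifolds}, arXiv:1910.10894.

\bibitem{HuangPeng} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.

\bibitem{KotschwarEnergy} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. \textbf{22} (2014), 149--176.

\bibitem{KotschwarPersistence} B. Kotschwar, \emph{Short-time persistence of bounded curvature under the Ricci flow}, arXiv:1507.08246.

\bibitem{KMW} B. Kotschwar, O. Munteanu, and J. Wang, \emph{A local curvature estimate for the Ricci flow}, arXiv:1512.04501.

\bibitem{Lee17} M.-C. Lee, \emph{On the uniqueness of Ricci flow}, arXiv:1706.06848.

\bibitem{Lee25} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.

\bibitem{LeeMa} M.-C. Lee and J. M. S. Ma, \emph{Uniqueness theorems for non-compact mean curvature flow with possibly unbounded curvatures}, arXiv:1709.00253.

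\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Yudovich} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}
\end{document}
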